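\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,textwidth=6.25in,textheight=9in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ded}{ded}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\supp}{supp}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\Al}{\mathrm{Al}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\F}{\mathcal F}

\title{Monochromatic finite sums with infinitely many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Komj\'ath proved that for every infinite cardinal $\kappa$ and every finite $n$ there is an abelian group in which each coloring with $\kappa$ colors admits $n$ elements all of whose subsums have one color. The size of his group is a tower of exponentials over $\kappa$ whose height grows with $n$. We show in ZFC that this growth is unavoidable: at least $\lfloor\sqrt n/8\rfloor$ exponentials are needed. It follows that the least size of an abelian group with this property for every $n$ is exactly $\beth_\omega(\kappa)$. The main tool is a coloring of finite tuples which exists precisely on the cardinals below $\beth_\omega(\kappa)$.
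\end{abstract}
\maketitle

\section*{Introduction}

Hindman's theorem \cite{Hindman} says that every finite coloring of the positive integers is constant on the finite sums of some infinite set. Its uncountable analogues fail badly when one asks for an uncountable set of generators \cite{FBR}. One can instead allow infinitely many colors and ask for only finitely many generators. For elements $g_0,\ldots,g_{n-1}$ of an abelian group $G$ and $I\subseteq n$, put $g_I=\sum_{i\in I}g_i$. We write
$$G\to(n)^{\FS}_\kappa$$
if for every $c:G\to\kappa$ there are distinct $g_0,\ldots,g_{n-1}\in G$ such that $c(g_I)$ is the same for all nonempty $I\subseteq n$. Komj\'ath \cite{Komjath} showed that this relation holds in large Boolean groups, that is, groups of exponent $2$.

\begin{theorem}[Komj\'ath]\label{thm:komjath}
If $\kappa$ is infinite, $1\leq n<\omega$, and $G$ is a Boolean group with $|G|>\beth_{2^{n-1}-1}(\kappa)$, then $G\to(n)^{\FS}_\kappa$.
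\end{theorem}

Let $\fs(n,\kappa)$ be the least size of an abelian group $G$ with $G\to(n)^{\FS}_\kappa$. Fern\'andez-Bret\'on and Lee \cite{FBL} proved that $\fs(2,\kappa)=(2^\kappa)^+$, so Komj\'ath's bound is optimal for $n=2$. They also showed that torsion-free groups of any size fail the relation for $n=3$. Their work leaves open how $\fs(n,\kappa)$ grows with $n$, and in particular whether a fixed number of exponentials could be enough for every $n$.

With finitely many colors, a fixed number is enough. Sanders \cite{Sanders} proved that for each fixed $n$ the corresponding problem in the integers has a bound $\exp\exp(r^{O(1)})$ in the number $r$ of colors. With infinitely many colors, the known methods for coloring finite sets in the manner of Kuratowski's free set theorem \cite{Kuratowski,KS} reach the cardinals $\kappa^{+m}$, but all of these may lie below $2^\kappa$. We prove, with no hypothesis on cardinal arithmetic, that no fixed number of exponentials suffices.

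\begin{theorem}\label{thm:main}
Let $\kappa$ be infinite, let $G$ be an abelian group, and let $G_{\mathrm{tor}}$ be its torsion subgroup.
\begin{enumerate}
\item If $1\leq k<\omega$ and $|G_{\mathrm{tor}}|\leq\beth_k(\kappa)$, then $G\not\to(64k^2)^{\FS}_\kappa$. If in addition $G$ has no element of order $2$, then $G\not\to(48k+2)^{\FS}_\kappa$.
\item For every $n\geq64$,
$$\beth_{\lfloor\sqrt n/8\rfloor}(\kappa)<\fs(n,\kappa)\leq\beth_{2^{n-1}-1}(\kappa)^+.$$
\item If $G\to(n)^{\FS}_\kappa$ for every finite $n$, then $|G_{\mathrm{tor}}|\geq\beth_\omega(\kappa)$. For Boolean $G$ the converse holds.
\end{enumerate}
In particular, the least size of an abelian group satisfying $G\to(n)^{\FS}_\kappa$ for every finite $n$ is exactly $\beth_\omega(\kappa)$.
\end{theorem}

The threshold for all $n$ at once is thus determined. We do not determine $\fs(n,\kappa)$ for any individual $n\geq3$, and the two heights in (2) remain far apart.

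The proof goes from $\mu$ to $2^\mu$ in several smaller steps, each of which passes from a linear order to its set of cuts. That boundedly many such steps suffice is a theorem of Chernikov and Shelah \cite{CS}, which we recall in Section 1. Section 2 constructs the coloring of tuples, and Sections 3 and 4 apply it to Boolean groups and to arbitrary abelian groups.

\medskip
\noindent\textbf{AI statement.}\quad
The arguments and the text of this paper were produced by an AI model.

\section{Preliminaries}

We fix an infinite cardinal $\kappa$. A \emph{coloring} is a function with at most $\kappa$ values. As usual, $\beth_0(\kappa)=\kappa$, $\beth_{k+1}(\kappa)=2^{\beth_k(\kappa)}$, and $\beth_\omega(\kappa)=\sup_k\beth_k(\kappa)$.

For a set $X$, let $B_X$ be the $\mathbb F_2$-vector space of finite subsets of $X$ under symmetric difference, written $+$. Every Boolean group of infinite size $\lambda$ is isomorphic to $B_\lambda$.

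We recall why Theorem~\ref{thm:komjath} holds. Put $m=2^{n-1}$ and let $\lambda>\beth_{m-1}(\kappa)$. By the Erd\H{o}s--Rado theorem \cite{ER}, any coloring of $B_\lambda$ is constant on the $m$-element subsets of some infinite set. Choose distinct points $\alpha_u$ in this set, for $u\in\mathbb F_2^n\setminus\{0\}$, and let $g_i=\{\alpha_u:u_i=1\}$. Then $g_I$ has exactly $m$ elements for each nonempty $I\subseteq n$.

\begin{definition}
A \emph{cut} of a linear order is a downward closed subset. For an infinite cardinal $\mu$, let $\ded\mu$ be the supremum of the numbers of cuts of linear orders of size at most $\mu$.
\end{definition}

The cuts of a linear order are themselves linearly ordered by inclusion. We have $\mu\leq\ded\mu\leq2^\mu$, and Mitchell \cite{Mitchell} showed that the second inequality can be strict. The following result, whose proof uses pcf theory, limits the gap.

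\begin{fact}[Chernikov--Shelah \cite{CS}]\label{fact:CS}
For every infinite cardinal $\mu$,
$$2^\mu\leq\ded(\ded(\ded(\ded\mu))).$$
\end{fact}

Define $\mu_0=\kappa$ and $\mu_{i+1}=\ded\mu_i$. By Fact~\ref{fact:CS} and induction on $k$,
\begin{equation}\label{eq:beth}
\beth_k(\kappa)\leq\mu_{4k}\qquad(k<\omega).
\end{equation}

We need two elementary properties of $\ded$. The first is a form of the standard passage from linear orders to trees; see \cite{Baumgartner}.

\begin{lemma}\label{lem:tree}
Let $\mu$ be infinite and let $\lambda<\ded\mu$ be a cardinal. There are an ordinal $\theta>0$, maps $\pi_\delta:\lambda\to\mu$ for $\delta<\theta$, and a function $\Delta:[\lambda]^2\to\theta$ such that for distinct $p,q\in\lambda$,
$$\pi_\delta(p)\neq\pi_\delta(q)\qquad\text{whenever }\Delta(\{p,q\})\leq\delta<\theta.$$
\end{lemma}

\begin{proof}
If $\lambda\leq\mu$, take $\theta=1$ and let $\pi_0$ be the inclusion. Assume $\lambda>\mu$, and choose a linear order $D=\{d_\xi:\xi<\mu\}$ with at least $\lambda^+$ cuts. For $\delta\leq\mu$, let $\mathcal P_\delta$ partition the cuts according to their intersection with $\{d_\xi:\xi<\delta\}$.

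The classes of $\mathcal P_\delta$ are convex under inclusion. If a class has more than one member, then some $d\in D$ belongs to some but not all of its members. By convexity, a given $d$ does this for at most one class. Hence $\mathcal P_\delta$ has at most $\mu$ classes with more than one member.

All classes of $\mathcal P_\mu$ are singletons. So there are $\theta\leq\mu$ and a set $X$ of $\lambda$ cuts such that, for every $p\in X$, the least $\delta$ with $\{p\}\in\mathcal P_\delta$ is $\theta$. For $\delta<\theta$, the set $X$ meets at most $\mu$ classes of $\mathcal P_\delta$. Clearly $\theta>0$. If $\theta=\delta+1$, then each class of $\mathcal P_\delta$ contains at most two members of $X$, contradicting $\lambda>\mu$. Thus $\theta$ is a limit ordinal.

Identify $X$ with $\lambda$, and let $\pi_\delta(p)<\mu$ be an index for the class of $p$ in $\mathcal P_\delta$. Distinct $p,q\in X$ disagree at some $d_\xi$ with $\xi<\theta$, and we put $\Delta(\{p,q\})=\xi+1$.
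\end{proof}

The second property says that the supremum defining $\ded\mu$ can always be reached in two steps.

\begin{lemma}\label{lem:attained}
For every infinite $\mu$ there is a cardinal $\nu$, with $\mu\leq\nu\leq\ded\mu$, such that some linear order of size at most $\mu$ has at least $\nu$ cuts, and some linear order of size at most $\nu$ has at least $\ded\mu$ cuts.
\end{lemma}

\begin{proof}
Put $\lambda=\ded\mu$, and let $\theta$ be the least cardinal with $2^\theta\geq\lambda$. Then $\omega\leq\theta\leq\mu$.

Suppose $2^{<\theta}<\lambda$, and put $\nu=\mu+2^{<\theta}$. Either $\nu=\mu$ or $\nu<\lambda$, so the first linear order exists. For the second, let $D$ be the set of eventually zero sequences in ${}^\theta2$, ordered lexicographically. Then $|D|\leq\nu$, and distinct $f\in{}^\theta2$ give distinct cuts $\{d\in D:d\leq f\}$.

Otherwise $\lambda$ is the supremum of the cardinals $2^\sigma<\lambda$, for cardinals $\sigma<\theta$. For each such $\sigma$ choose a linear order of size at most $\mu$ with at least $2^\sigma$ cuts. The ordered sum of these orders has size at most $\mu$ and has at least $\lambda$ cuts, so $\nu=\mu$ works.
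\end{proof}

\section{Aligned families of tuples}

A \emph{tuple} is a finite sequence without repetitions. We identify a finite subset of a linear order with its increasing enumeration. For a family $\F$ of tuples and a set $S$, put
$$\F_S=\{x\in\F:S\subseteq\rng(x)\}.$$

\begin{definition}
A family $\F$ of tuples is \emph{aligned} if $x(i)=y(j)$ implies $i=j$, for all $x,y\in\F$. A coloring of the tuples from $\lambda$ is \emph{$s$-aligning} if for every nonempty finite monochromatic family $\F$ there is a set $S$, with $|S|\leq s$, such that $\F_S$ is nonempty and aligned. We write $\Al(\lambda,s)$ if such a coloring exists.
\end{definition}

The property $\Al(\lambda,s)$ persists when $\lambda$ is decreased or $s$ is increased. Subfamilies of aligned families are aligned. So if $s\geq1$ and the tuples in $\F$ are nonempty, we may take $S$ to be nonempty.

This section is devoted to the following theorem.

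\begin{theorem}\label{thm:align}
For every $i<\omega$, $\Al(\mu_i,3i)$ holds. Consequently $\Al(\beth_k(\kappa),12k)$ holds for every $k<\omega$.
\end{theorem}

The idea is to map each tuple injectively into a smaller cardinal, by a map that is selected by one or two of its entries. For one entry this is the familiar step in Kuratowski's argument \cite{Kuratowski}.

\begin{lemma}\label{lem:step}
Let $1\leq t<\omega$, let $\theta>0$ be an ordinal, and let $\Delta:[\lambda]^t\to\theta$. For a tuple $x$ from $\lambda$, put
$$\delta(x)=\max\bigl(\{0\}\cup\{\Delta(u):u\in[\rng(x)]^t\}\bigr).$$
Suppose there are cardinals $\lambda_\delta$ satisfying $\Al(\lambda_\delta,s)$ and maps $\pi_\delta:\lambda\to\lambda_\delta$, for $\delta<\theta$, such that $\pi_{\delta(x)}$ is injective on $\rng(x)$ for every tuple $x$. Then $\Al(\lambda,s+t)$ holds.
\end{lemma}

\begin{proof}
For each $\delta<\theta$, fix an $s$-aligning coloring $c_\delta$ of the tuples from $\lambda_\delta$, with values in $\kappa$. Define
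$$c(x)=c_{\delta(x)}(\pi_{\delta(x)}\circ x).$$
Let $\F$ be nonempty, finite, and monochromatic for $c$, and let $\delta$ be the largest value of $\delta(x)$ for $x\in\F$. If $\delta=0$, put $u=\varnothing$. Otherwise choose a $t$-element subset $u$ of the range of a member of $\F$ with $\Delta(u)=\delta$. In both cases $\F_u$ is nonempty, and $\delta(x)=\delta$ for every $x\in\F_u$.

The family $\mathcal G=\{\pi_\delta\circ x:x\in\F_u\}$ is therefore monochromatic for $c_\delta$. Choose $T$ with $|T|\leq s$ such that $\mathcal G_T$ is nonempty and aligned. Take $z\in\F_u$ with $\pi_\delta\circ z\in\mathcal G_T$, and put
$$S=u\cup\{p\in\rng(z):\pi_\delta(p)\in T\}.$$
Since $\pi_\delta$ is injective on $\rng(z)$, we have $|S|\leq s+t$. Also $z\in\F_S$.

If $x,y\in\F_S$, then $\pi_\delta\circ x$ and $\pi_\delta\circ y$ belong to $\mathcal G_T$. So $x(i)=y(j)$ gives $\pi_\delta(x(i))=\pi_\delta(y(j))$, and hence $i=j$. Thus $\F_S$ is aligned.
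\end{proof}

\begin{lemma}\label{lem:ded}
If $\mu$ is infinite and $\Al(\mu,s)$ holds, then $\Al(\ded\mu,s+3)$ holds.
\end{lemma}

\begin{proof}
For each cardinal $\lambda<\ded\mu$, the maps of Lemma~\ref{lem:tree} satisfy the hypotheses of Lemma~\ref{lem:step} with $t=2$. Hence $\Al(\lambda,s+2)$ holds for all such $\lambda$.

Now apply Lemma~\ref{lem:step} with $t=1$ and $\lambda=\theta=\ded\mu$. Put $\Delta(\{p\})=p$ and $\lambda_\delta=|\delta+1|<\ded\mu$, and let $\pi_\delta:\lambda\to\lambda_\delta$ be any map that is injective on $\delta+1$. Since $\rng(x)\subseteq\delta(x)+1$, the lemma gives $\Al(\ded\mu,s+3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:align}]
Giving each tuple from $\kappa$ its own color shows $\Al(\kappa,0)$. The first assertion follows by induction from Lemma~\ref{lem:ded}, and the second follows from \eqref{eq:beth}.
\end{proof}

Theorem~\ref{thm:align} is optimal up to the constant $12$, because $\Al(\beth_{s+1}(\kappa)^+,s)$ fails. Indeed, given a coloring, the Erd\H{o}s--Rado theorem yields a set $H$ of size $s+3$ whose $(s+2)$-element subsets form a monochromatic family $\F$. If $S\subseteq H$ and $|S|\leq s$, there are $a<b<c$ in $H\setminus S$. The members $H\setminus\{a\}$ and $H\setminus\{c\}$ of $\F_S$ contain $b$ in different positions. It follows that $\lambda<\beth_\omega(\kappa)$ if and only if $\Al(\lambda,s)$ holds for some finite $s$.

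\section{Boolean groups}

Call a subspace $V$ of $B_X$ \emph{homogeneous} for a coloring if its nonzero elements all have the same color. We write $\Bd(\lambda,n)$ if $B_\lambda$ has a coloring for which every finite homogeneous subspace has dimension at most $n$. This property also persists when $\lambda$ is decreased.

\begin{theorem}\label{thm:boolean}
For every $k<\omega$, $\Bd(\beth_k(\kappa),\,48k^2+12k+1)$ holds.
\end{theorem}

Theorem~\ref{thm:align} finds an aligned coset of small codimension inside any finite homogeneous subspace. The next lemma shows that such a coset imposes a rigid structure on the subspace parallel to it.

\begin{lemma}\label{lem:pairs}
Let $X$ be a linear order and let $W$ be a finite subspace of $B_X$. Suppose $C$ is a coset of $W$ which is aligned and whose members all have the same size. Enumerate $\bigcup W$ as $p_1<\cdots<p_N$. Then $N$ is even, and every $w\in W$ is a union of pairs of the form $\{p_{2i-1},p_{2i}\}$.
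\end{lemma}

\begin{proof}
For $1\leq j\leq N$, define a nonzero linear functional $f_j:W\to\mathbb F_2$ by letting $f_j(w)=1$ if and only if $p_j\in w$. Put $F_j=f_1+\cdots+f_j$ and $F_0=0$. We first show that
\begin{equation}\label{eq:parity}
F_{j-1}\in\{0,f_j\}\qquad(1\leq j\leq N).
\end{equation}
Since $f_j\neq0$, some $x\in C$ contains $p_j$. If $w\in\ker f_j$, then $x+w\in C$ also contains $p_j$. As $C$ is aligned, $x$ and $x+w$ have equally many elements below $p_j$. So $w$ has an even number of elements below $p_j$, which says that $F_{j-1}(w)=0$. Thus $\ker f_j\subseteq\ker F_{j-1}$, and \eqref{eq:parity} follows.

Suppose $2i-1\leq N$ and $F_{2i-2}=0$. Then $F_{2i-1}=f_{2i-1}\neq0$. Members of $C$ have equal size, so every member of $W$ has even size and $F_N=0$. Hence $2i\leq N$. Now \eqref{eq:parity} for $j=2i$ gives $f_{2i}=f_{2i-1}$, and so $F_{2i}=0$. Induction on $i$ shows that $N$ is even and that $f_{2i-1}=f_{2i}$ whenever $2i\leq N$.
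\end{proof}

We next replace each pair by a point that separates it. Replacing consecutive points by separators is the device of the stepping-up lemma of Erd\H{o}s, Hajnal and Rado \cite{EHR}. Lemma~\ref{lem:pairs} makes this operation linear.

\begin{lemma}\label{lem:halve}
Let $\mu$ and $\lambda$ be infinite, and suppose some linear order of size at most $\mu$ has at least $\lambda$ cuts. If $\Bd(\mu,n)$ and $\Al(\lambda,s)$ hold, where $s\geq1$, then $\Bd(\lambda,n+s)$ holds.
\end{lemma}

\begin{proof}
Let $D$ be the given linear order, and let $X$ be a set of $\lambda$ cuts of $D$, ordered by inclusion. Let $c$ be an $s$-aligning coloring of the tuples from $X$. Let $e$ be a coloring of $B_D$ whose finite homogeneous subspaces have dimension at most $n$.

For $p\subsetneq q$ in $X$, choose $\sigma(p,q)\in q\setminus p$. For $x=\{q_1<\cdots<q_m\}\in B_X$, put
$$h(x)=\{\sigma(q_{2i-1},q_{2i}):1\leq i\leq m/2\}\in B_D.$$
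Color $x$ by the triple $(|x|,\,c(x),\,e(h(x)))$.

Let $V$ be a nonzero finite homogeneous subspace, and put $\F=V\setminus\{\varnothing\}$. Choose $S$ with $1\leq|S|\leq s$ such that $\F_S$ is nonempty and aligned. Since $S$ is nonempty, $\F_S=\{x\in V:S\subseteq x\}$. This is a coset of
$$W=\{w\in V:w\cap S=\varnothing\},$$
and $\dim W\geq\dim V-s$.

Apply Lemma~\ref{lem:pairs} to $W$ and $\F_S$, and put $\sigma_i=\sigma(p_{2i-1},p_{2i})$. Each $w\in W$ is a union of the pairs $\{p_{2i-1},p_{2i}\}$, so
$$h(w)=\bigl\{\sigma_i:\{p_{2i-1},p_{2i}\}\subseteq w\bigr\}.$$
The points $\sigma_i$ are distinct: for $i<j$ we have $\sigma_i\in p_{2i}\subseteq p_{2j-1}$, whereas $\sigma_j\notin p_{2j-1}$. Therefore $h$ is linear and injective on $W$. Its image $h[W]$ is homogeneous for $e$, so $\dim W\leq n$ and $\dim V\leq n+s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boolean}]
We show by induction that $\Bd(\mu_i,\,1+3i(i+1))$ holds. For $i=0$, give each element of $B_\kappa$ its own color.

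For $i\geq1$, apply Lemma~\ref{lem:attained} to $\mu_{i-1}$ to obtain $\nu\leq\mu_i$. Theorem~\ref{thm:align} gives both $\Al(\nu,3i)$ and $\Al(\mu_i,3i)$. Use Lemma~\ref{lem:halve} to pass from $\mu_{i-1}$ to $\nu$, and again to pass from $\nu$ to $\mu_i$. The resulting bound on the dimension is
$$1+3(i-1)i+6i=1+3i(i+1).$$
Taking $i=4k$ and using \eqref{eq:beth} completes the proof.
\end{proof}

\section{Arbitrary abelian groups}

It remains to treat elements of odd prime order. Here a single application of Theorem~\ref{thm:align} is enough, which accounts for the linear bound in Theorem~\ref{thm:main}(1).

We identify a subset of $n$ with its indicator vector. If $Q$ is a polynomial in $n$ variables over a field, $I$ and $Y$ are disjoint subsets of $n$, and $\deg Q<|Y|$, then
\begin{equation}\label{eq:alternating}
\sum_{J\subseteq Y}(-1)^{|J|}Q(I\cup J)=0.
\end{equation}
This standard identity holds because each monomial of $Q$ omits some variable indexed by $Y$. In particular, if one term of the sum is nonzero, then so is another.

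\begin{lemma}\label{lem:odd}
Let $p$ be an odd prime, and let $E$ be an $\mathbb F_p$-vector space of dimension at most $\lambda$. Suppose $\Al(\lambda,s)$ holds, where $s\geq1$, and put $n=4s+2$. Then $E$ has a coloring for which there are no $g_0,\ldots,g_{n-1}\in E$ whose sums $g_I$, for nonempty $I\subseteq n$, are all nonzero and of one color.
\end{lemma}

\begin{proof}
We may take $E$ to be the space of finitely supported functions $\lambda\to\mathbb F_p$. Let $c$ be $s$-aligning. Color $g\in E$ by $c(\supp g)$ together with the sequence of nonzero values of $g$, listed in the order of $\supp g$.

Suppose $g_0,\ldots,g_{n-1}$ have all their sums nonzero and of one color. Put $\F=\{\supp g_I:\varnothing\neq I\subseteq n\}$, and choose $S$ with $1\leq|S|\leq s$ such that $\F_S$ is nonempty and aligned. The polynomial
$$P(z)=\prod_{\xi\in S}\ \sum_{i<n}g_i(\xi)z_i$$
has degree at most $s$. For $I\subseteq n$, we have $P(I)\neq0$ if and only if $I\neq\varnothing$ and $\supp g_I\in\F_S$.

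Choose $I$ minimal under inclusion with $P(I)\neq0$. Then $|I|\leq s$, since otherwise \eqref{eq:alternating}, applied to the subsets of $I$, would contradict minimality. So there are disjoint $Y,Y'\subseteq n\setminus I$ of sizes $s+1$ and $2s+1$. By \eqref{eq:alternating}, some nonempty $J\subseteq Y$ satisfies $P(I\cup J)\neq0$.

The polynomial $Q(z)=P(z)P(z+\mathbf 1_J)$ has degree at most $2s$, and $Q(I)\neq0$. Another application of \eqref{eq:alternating} gives a nonempty $J'\subseteq Y'$ with $Q(I\cup J')\neq0$. Hence the four vectors
$$g_I,\qquad g_I+g_J,\qquad g_I+g_{J'},\qquad g_I+g_J+g_{J'}$$
have their supports in $\F_S$. These supports are aligned, and the four vectors have the same sequence of nonzero values. At any coordinate $\xi$ they therefore take at most one nonzero value, and so at most two values in all.

Put $a=g_J(\xi)$ and $b=g_{J'}(\xi)$. We have shown that $\{0,a,b,a+b\}$ has at most two elements. If $a$ and $b$ were both nonzero, this would force $a=b$ and $2a=0$, which is impossible for odd $p$. Thus $g_J$ and $g_{J'}$ have disjoint supports. The support of $g_{J\cup J'}$ is then strictly larger than that of $g_J$, although these two vectors have the same color. This is a contradiction.
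\end{proof}

We can now assemble the colorings. The treatment of elements of infinite order is due to Fern\'andez-Bret\'on and Lee \cite{FBL}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (1), assume $|G_{\mathrm{tor}}|\leq\beth_k(\kappa)$. For each prime $p$, the subgroup $G[p]=\{g:pg=0\}$ is an $\mathbb F_p$-vector space of dimension at most $\beth_k(\kappa)$. Let $c_2$ be a coloring of $G[2]$ given by Theorem~\ref{thm:boolean}. For odd $p$, let $c_p$ be a coloring of $G[p]$ given by Lemma~\ref{lem:odd} with $s=12k$, which applies by Theorem~\ref{thm:align}.

Fix a basis of $G\otimes\mathbb Q$, and let $\langle\cdot,\cdot\rangle$ be the inner product for which it is orthonormal. Write $\bar g$ for the image of $g$ in $G\otimes\mathbb Q$. Color $G$ as follows.
\begin{itemize}
\item The element $0$ gets a color of its own.
\item An element $g$ of infinite order gets the color $(\infty,\langle\bar g,\bar g\rangle)$. The second coordinate is a positive rational.
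\item An element $g$ of finite order $m>1$ gets the color $(m,c_p((m/p)g))$, where $p$ is the least prime factor of $m$.
\end{itemize}
This uses at most $\kappa$ colors. Suppose $n\geq3$ and $g_0,\ldots,g_{n-1}$ are distinct elements whose nonempty sums all have one color. By distinctness, it is not the color of $0$.

If the color is $(\infty,r)$, then $\langle\bar g_i,\bar g_i\rangle=r$ and $2\langle\bar g_i,\bar g_j\rangle=-r$ for $i\neq j$. The sum $\bar g_0+\bar g_1+\bar g_2$ then has squared norm $3r-3r=0$, whereas it should have squared norm $r>0$.

So all the sums have the same finite order $m>1$. Let $p$ be its least prime factor, and put $g_i'=(m/p)g_i$. The nonempty sums $g'_I=(m/p)g_I$ are nonzero elements of $G[p]$ with one $c_p$-color. If $p$ is odd, Lemma~\ref{lem:odd} gives $n<48k+2$. If $p=2$, the elements $g'_i$ are linearly independent and span a homogeneous subspace, so $n\leq48k^2+12k+1$. In both cases $n<64k^2$. The case $p=2$ occurs only when $G$ has an element of order $2$. This proves (1).

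For (2), the lower bound is (1) with $k=\lfloor\sqrt n/8\rfloor$, and the upper bound is Theorem~\ref{thm:komjath}.

For (3), if $|G_{\mathrm{tor}}|<\beth_\omega(\kappa)$, then $|G_{\mathrm{tor}}|\leq\beth_k(\kappa)$ for some $k\geq1$, and (1) applies. Conversely, a Boolean group of size at least $\beth_\omega(\kappa)$ satisfies the hypothesis of Theorem~\ref{thm:komjath} for every $n$.
\end{proof}

\end{document}
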